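\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title[Lattice Gaussian coding without dither]{The exact threshold for lattice Gaussian coding without dither}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2014, Ling and Belfiore proved that discrete Gaussian distributions on unshifted lattices achieve the capacity of the Gaussian channel when the signal-to-noise ratio $P$ exceeds $e$. Campello, Dadush and Ling later showed that a shift, or dither, removes this restriction and is needed when $P$ is small. We prove that capacity can be achieved without a shift if and only if $P\geq e-1$, for arbitrary lattices, widths and decoders. We also bound the loss below this threshold explicitly, and we determine the shortest shift that restores capacity for every $P\geq 1$. The proofs rest on a factorization of a Gaussian weight into two theta series, which shows that Gaussian noise of matching width leaves at most half of the variance of a discrete Gaussian unresolved.
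\end{abstract}
\maketitle

\section{Introduction and main results}
All lattices in this paper have full rank and all logarithms are natural. For a lattice $\Lambda\subset\R^n$, a \emph{shift} $t\in\R^n$ and a \emph{width} $s>0$, we write
\begin{align*}
\rho_s(\Lambda+t):=\sum_{x\in\Lambda+t}e^{-|x|^2/2s^2},\qquad d(\Lambda+t):=\min_{x\in\Lambda+t}|x|.
\end{align*}
The \emph{discrete Gaussian} $D_{\Lambda+t,s}$ gives probability $e^{-|x|^2/2s^2}/\rho_s(\Lambda+t)$ to each $x\in\Lambda+t$. We call it \emph{centered} if $t=0$. The letters $H$, $h$ and $I$ denote entropy, differential entropy and mutual information.

The Gaussian channel sends $X\in\R^n$ to $Y=X+W$, where $W$ is an independent standard Gaussian vector. Under the power constraint $\E|X|^2\leq nP$, its capacity is
\begin{align}
C(P):=\tfrac12\log(1+P).
\end{align}
Since the noise has unit variance, $P$ is also the signal-to-noise ratio. Erez and Zamir \cite{EZ} proved that this capacity can be achieved with lattice codes and lattice decoding. Their scheme uses two nested lattices and a random shift, called a dither.

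Ling and Belfiore \cite{LB} proposed a scheme with a single lattice. The input is $X\sim D_{\Lambda+t,s}$ and the rate is $H(X)/n$. The optimal decoder returns the point of $\Lambda+t$ nearest to $s^2Y/(1+s^2)$, and we denote its error probability by $\varepsilon(X)$. We say that a sequence $X_n\sim D_{\Lambda_n+t_n,s_n}$ in $\R^n$ \emph{attains the rate $R$ at power $P$} if
\begin{align}\label{eq-attain}
\limsup_{n\to\infty}\frac{\E|X_n|^2}{n}\leq P,\qquad \liminf_{n\to\infty}\frac{H(X_n)}{n}\geq R,\qquad \lim_{n\to\infty}\varepsilon(X_n)=0.
\end{align}
Let $C_0(P)$ be the supremum of the rates attained at power $P$ by centered sequences.

Ling and Belfiore proved that $C_0(P)=C(P)$ for $P>e$. Campello, Dadush and Ling \cite{CDL} showed that capacity is attained for every $P$ if a shift is allowed, and that the centered scheme fails at low signal-to-noise ratio. The obstruction is that for $s<1$ the scaled output tends to be closer to the origin than to the input. This explains nothing when $s>1$. As far as we know, the following problem has remained open.

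\begin{problem}\label{prob}
For which $P>0$ can the dither be dropped, that is, when is $C_0(P)=C(P)$?
\end{problem}

If the width is tied to the power by $\E|X|^2\sim ns^2$, then a centered input has rate at least $1/2-o(1)$ (see \eqref{eq-entropy} below), and this forces $P\geq e-1$. However, the power of a discrete Gaussian can be far smaller than $ns^2$. The difficulty is to rule out lattices on which the input imitates a continuous Gaussian of variance $P<s^2$. The following theorem does this.

\begin{theorem}\label{thm-half}
Let $X\sim D_{\Lambda+t,s}$ and let $Z\sim N(0,s^2I_n)$ be independent of $X$. Then
\begin{align}\label{eq-half}
\E\,\Cov(X\mid X+Z)\preceq \tfrac12\Cov(X),
\end{align}
with equality if $t=0$.
\end{theorem}

For comparison, a continuous Gaussian $X$ of variance $P$ has the factor $s^2/(s^2+P)$ in place of $1/2$, and so violates \eqref{eq-half} when $P<s^2$. We turn this discrepancy into a lower bound for the power.

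\begin{theorem}\label{thm-gap}
If a centered sequence attains a rate $R>0$ at power $P$, then
\begin{align}\label{eq-gap}
P\geq e^{2R}-1+\frac{1-2R}{1+2R}\left(e^{2R}-1-2R\right).
\end{align}
\end{theorem}

Shannon's bound is $P\geq e^{2R}-1$, and the extra term in \eqref{eq-gap} is positive exactly when $R<1/2$. At $R=1/4$, for instance, it amounts to about $0.32$ dB.

Next we measure how far the lattice has to be shifted.

\begin{theorem}\label{thm-shift}
Let $P>0$.
\begin{enumerate}
\item[(1)] Every sequence which attains the rate $C(P)$ at power $P$ satisfies
\begin{align}\label{eq-shift-lower}
\liminf_{n\to\infty}\frac{d(\Lambda_n+t_n)^2}{n}\geq P-\max\{1,P\}\log(1+P).
\end{align}
\item[(2)] There is a sequence which attains the rate $C(P)$ at power $P$ and satisfies $s_n^2\to P$ and
\begin{align}\label{eq-shift-upper}
\limsup_{n\to\infty}\frac{|t_n|^2}{n}\leq \max\{0,\,P-P\log(1+P)\}.
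\end{align}
If $P\geq e-1$, it can be chosen to be centered.
\end{enumerate}
\end{theorem}

For $P\geq1$ the two parts match, so they determine the shortest possible shift. We also obtain the answer to Problem \ref{prob}.

\begin{corollary}\label{cor-main}
For $P>0$ we have $C_0(P)=C(P)$ if and only if $P\geq e-1$.
\end{corollary}

Our contribution to Corollary \ref{cor-main} is the necessity. To our recollection, the value $e-1$ already appears as a sufficient condition in a preprint version of \cite{LB}, and we make no claim of novelty for that direction. We prove both directions here without using \cite{LB} or \cite{CDL}.

Our last result shows that the freedom to choose the width is a real one. With it, centered inputs reach Shannon's minimum energy per nat.

\begin{theorem}\label{thm-low}
We have $C_0(P)/C(P)\to1$ as $P\to0$.
\end{theorem}

Section \ref{sec-pre} contains estimates for theta series and a version of Fano's inequality. Theorem \ref{thm-half} is proved in Section \ref{sec-half}. We deduce Theorem \ref{thm-gap} and Theorem \ref{thm-shift}(1) in Section \ref{sec-converse}. The constructions for Theorem \ref{thm-shift}(2) and Theorem \ref{thm-low} are given in Section \ref{sec-construction}. Section \ref{sec-remark} lists two questions that we do not settle.

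\section{Preliminaries}\label{sec-pre}
In this section $X\sim D_{\Lambda+t,s}$ and $d=d(\Lambda+t)$. Put
\begin{align*}
\Xi:=\frac{|X|^2-d^2}{2s^2}\geq0,\qquad p_{\max}:=\frac{e^{-d^2/2s^2}}{\rho_s(\Lambda+t)}\leq1.
\end{align*}
Then $-\log D_{\Lambda+t,s}(X)=-\log p_{\max}+\Xi$. Taking expectations, we get
\begin{align}\label{eq-entropy}
H(X)\geq\frac{\E|X|^2-d^2}{2s^2},\qquad H(X)\geq-\log p_{\max}.
\end{align}
We recall the maximum entropy bound (see e.g.\ \cite{CT}): a random vector $V\in\R^n$ with a density satisfies
\begin{align}\label{eq-maxent}
h(V)\leq\frac n2\log\frac{2\pi e\,\E|V|^2}{n}.
\end{align}
In particular,
\begin{align}\label{eq-shannon}
I(X;X+W)\leq\frac n2\log\Big(1+\frac{\E|X|^2}{n}\Big).
\end{align}

The input alphabet is infinite, so Fano's inequality requires a tail bound. The next lemma gives one that is uniform in the lattice, the shift and the width. Its ingredients are standard: \eqref{eq-theta1} and \eqref{eq-theta2} are estimates in the style of Banaszczyk \cite{Ban}, and the grouping of short vectors modulo $2\Lambda$ was used by Aggarwal, Dadush and Stephens-Davidowitz \cite{ADS}.

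\begin{lemma}\label{lem-tail}
We have $\E\,e^{\Xi/2}\leq 2^{3n/2}$.
\end{lemma}
\begin{proof}
We may assume that $|t|=d$. Pairing $v$ with $-v$ gives
\begin{align}\label{eq-theta1}
\rho_s(\Lambda+t)=e^{-d^2/2s^2}\sum_{v\in\Lambda}e^{-|v|^2/2s^2}\cosh\frac{\langle v,t\rangle}{s^2}\geq e^{-d^2/2s^2}\rho_s(\Lambda).
\end{align}
By Poisson summation, $s^{-n}\rho_s(\Lambda)$ is a constant multiple of $\sum_{w\in\Lambda^*}e^{-2\pi^2s^2|w|^2}$, which decreases in $s$. Hence
\begin{align}\label{eq-theta2}
\rho_{\sqrt2s}(\Lambda)\leq2^{n/2}\rho_s(\Lambda).
\end{align}

Split $\Lambda+t$ into $2^n$ classes modulo $2\Lambda$, and let $x$ be a shortest vector of one class. For $v\in\Lambda$ we have
\begin{align*}
2|x+2v|^2\geq|x+2v|^2+|x|^2=2|x+v|^2+2|v|^2\geq2d^2+2|v|^2.
\end{align*}
Summing over $v$ and over the classes, we obtain
\begin{align}\label{eq-theta3}
\rho_{\sqrt2s}(\Lambda+t)\leq2^ne^{-d^2/4s^2}\rho_{\sqrt2s}(\Lambda).
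\end{align}
Since $\E\,e^{\Xi/2}=e^{-d^2/4s^2}\rho_{\sqrt2s}(\Lambda+t)/\rho_s(\Lambda+t)$, the lemma follows from \eqref{eq-theta1}--\eqref{eq-theta3}.
\end{proof}

\begin{lemma}\label{lem-fano}
With $\varepsilon=\varepsilon(X)$ and $Y=X+W$ we have
\begin{align}\label{eq-fano}
(1-\varepsilon)H(X)\leq I(X;Y)+3\varepsilon n+2.
\end{align}
\end{lemma}
\begin{proof}
Let $B$ be the event of a decoding error. Outside $B$ the input is a function of $Y$, so
\begin{align*}
H(X\mid Y)\leq\log2+\varepsilon H(X\mid B).
\end{align*}
By the nonnegativity of relative entropy and by \eqref{eq-entropy},
\begin{align*}
H(X\mid B)\leq\E\big[-\log D_{\Lambda+t,s}(X)\mid B\big]\leq H(X)+\E[\Xi\mid B].
\end{align*}
Jensen's inequality and Lemma \ref{lem-tail} give $\E[\Xi\mid B]\leq2\log(2^{3n/2}/\varepsilon)$. As $\log2+2\varepsilon\log(1/\varepsilon)<2$, we arrive at \eqref{eq-fano}.
\end{proof}

\section{Proof of the variance inequality}\label{sec-half}
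Passing to the sum and difference of two summation variables is the classical way to split a product of theta series. Regev and Stephens-Davidowitz \cite{RSD} applied it to two discrete Gaussians to obtain correlation inequalities. We apply it to one discrete and one continuous Gaussian.

\begin{proof}[Proof of Theorem \ref{thm-half}]
Let $U:=(Z+X)/2$ and $V:=(Z-X)/2$. Then
\begin{align}\label{eq-square}
X=U-V,\qquad \tfrac12\big(|X|^2+|Z|^2\big)=|U|^2+|V|^2.
\end{align}
Fix a fundamental parallelepiped $\mathcal F$ of $\Lambda$, and let $\Omega\in\mathcal F$ be the representative of $U$ modulo $\Lambda$. By \eqref{eq-square} there is a constant $c>0$ such that, for all measurable $F\geq0$,
\begin{align*}
\E F(U,V)&=c\sum_{x\in\Lambda+t}\int_{\R^n}F(u,u-x)\,e^{-(|u|^2+|u-x|^2)/s^2}\,du\\
&=c\int_{\mathcal F}\ \sum_{u\in\Lambda+\omega}\ \sum_{v\in\Lambda+\omega-t}F(u,v)\,e^{-|u|^2/s^2}e^{-|v|^2/s^2}\,d\omega.
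\end{align*}
The last two summations are uncoupled. Therefore, given $\Omega=\omega$, the vectors $U$ and $V$ are independent, with laws $D_{\Lambda+\omega,s/\sqrt2}$ and $D_{\Lambda+\omega-t,s/\sqrt2}$.

Each of $U$ and $V$ determines $\Omega$. Together with the conditional independence, this gives
\begin{align*}
\Cov(X\mid U)=\Cov(V\mid\Omega),\qquad \Cov(X\mid V)=\Cov(U\mid\Omega),
\end{align*}
and hence
\begin{align}\label{eq-cov-sum}
\Cov(X\mid\Omega)=\Cov(X\mid U)+\Cov(X\mid V).
\end{align}
Now $2U=X+Z$ and $-2V=X-Z$, and $Z$ is symmetric. So both terms on the right of \eqref{eq-cov-sum} have expectation $\E\,\Cov(X\mid X+Z)$. The law of total covariance yields
\begin{align*}
\Cov(X)=2\,\E\,\Cov(X\mid X+Z)+\Cov\big(\E[X\mid\Omega]\big),
\end{align*}
which proves \eqref{eq-half}. If $t=0$, then $U$ and $V$ have the same conditional law. In this case $\E[X\mid\Omega]=0$, and equality holds.
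\end{proof}

\section{Lower bounds for the power and the shift}\label{sec-converse}
We first use Theorem \ref{thm-half} to sharpen \eqref{eq-shannon}.

\begin{lemma}\label{lem-info}
Let $X\sim D_{\Lambda+t,s}$, $p=\E|X|^2/n$ and $a=1/s^2$. If $a\leq1$, then
\begin{align}\label{eq-info}
e^{2I(X;X+W)/n}\leq(1+ap)\Big(1+\frac{(1-a)p}{2}\Big)=1+p-\frac p2(1-a)(1-ap).
\end{align}
\end{lemma}
\begin{proof}
Let $W_1,W_2$ be standard Gaussian vectors, independent of each other and of $X$, and set
\begin{align*}
Y_1:=\sqrt a\,X+W_1,\qquad Y_2:=\sqrt{1-a}\,X+W_2.
\end{align*}
The vector $\sqrt a\,Y_1+\sqrt{1-a}\,Y_2$ equals $X$ plus an independent standard Gaussian vector. By data processing and the chain rule,
\begin{align}\label{eq-chain}
I(X;X+W)\leq I(X;Y_1)+I(X;Y_2\mid Y_1).
\end{align}
By \eqref{eq-maxent}, the first term on the right is at most $\frac n2\log(1+ap)$.

Let $\widehat X:=\E[X\mid Y_1]$. Since $sY_1=X+sW_1$, taking traces in \eqref{eq-half} gives $\E|X-\widehat X|^2\leq np/2$. Using \eqref{eq-maxent} again, we find that
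\begin{align*}
I(X;Y_2\mid Y_1)&=h(Y_2\mid Y_1)-h(W_2)\\
&\leq h\big(\sqrt{1-a}\,(X-\widehat X)+W_2\big)-h(W_2)\leq\frac n2\log\Big(1+\frac{(1-a)p}{2}\Big).
\end{align*}
Substituting both bounds into \eqref{eq-chain}, we obtain \eqref{eq-info}.
\end{proof}

For the next two proofs, suppose that $X_n$ attains a rate $R>0$ at power $P$. We consider a subsequence along which
\begin{align*}
\frac{\E|X_n|^2}{n}\to p\leq P,\qquad\frac{2H(X_n)}{n}\to r\geq2R,\qquad\frac1{s_n^2}\to a\in[0,\infty].
\end{align*}
By Lemma \ref{lem-fano} and \eqref{eq-shannon},
\begin{align}\label{eq-limit1}
e^r\leq1+p.
\end{align}
In particular $0<r<p$. By Lemmas \ref{lem-fano} and \ref{lem-info},
\begin{align}\label{eq-limit2}
e^r\leq(1+ap)\Big(1+\frac{(1-a)p}{2}\Big)\qquad\text{if } a<1.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Here $d=0$, so \eqref{eq-entropy} gives $\sigma:=ap\leq r$. Since $r<p$, we have $a<1$, and \eqref{eq-limit2} can be written as
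\begin{align}\label{eq-sigma}
p\geq\sigma-2+\frac{2e^r}{1+\sigma}.
\end{align}
The right side of \eqref{eq-sigma} decreases in $\sigma$ on $[0,r]$, because $2e^r>(1+r)^2$. Hence
\begin{align*}
P\geq p\geq G(r):=r-2+\frac{2e^r}{1+r}=e^r-1+\frac{1-r}{1+r}(e^r-1-r).
\end{align*}
We have $G'(r)=1+2re^r/(1+r)^2>0$. Therefore $P\geq G(2R)$, which is \eqref{eq-gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shift}(1)]
Let $\delta$ be the left side of \eqref{eq-shift-lower}, and choose the subsequence so that also $d(\Lambda_n+t_n)^2/n\to\delta$. As $R=C(P)$, the bound \eqref{eq-limit1} forces $p=P$ and $r=\log(1+P)$.

If $a<1$, then \eqref{eq-limit2} and the identity in \eqref{eq-info} give $(1-a)(1-aP)\leq0$, so that $a\geq1/P$. In all cases, therefore, $1/a\leq\max\{1,P\}$. By \eqref{eq-entropy},
\begin{align*}
d(\Lambda_n+t_n)^2\geq\E|X_n|^2-2s_n^2H(X_n).
\end{align*}
Dividing by $n$ and passing to the limit, we obtain
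\begin{align}\label{eq-delta}
\delta\geq P-\frac{\log(1+P)}{a},
\end{align}
and \eqref{eq-shift-lower} follows.
\end{proof}

\section{Constructions}\label{sec-construction}
\subsection{Random sublattices}
For $\ell,s>0$ let $\pi:=D_{\ell\Z,s}$ and $\vartheta:=\rho_s(\ell\Z)$. Let $\xi\sim\pi$, and let $w$ be an independent standard Gaussian variable. We write
\begin{align}\label{eq-one-dim}
P_1:=\E\xi^2,\qquad I_1:=I(\xi;\xi+w),\qquad H_1:=H(\xi)=\log\vartheta+\frac{P_1}{2s^2}.
\end{align}
Both of our constructions come from the next lemma. Its proof combines the standard ensemble of lattices defined by random linear codes (see Loeliger \cite{Loe}) with threshold decoding.

\begin{lemma}\label{lem-random}
Let $\theta\geq0$ and $R>0$ satisfy
\begin{align}\label{eq-window}
\frac{P_1-\theta}{2s^2}<R<I_1.
\end{align}
Put $t_n:=(\ell\lfloor\sqrt{n\theta}/\ell\rfloor,0,\dots,0)$. Then there are lattices $\Lambda_n\subset\ell\Z^n$ such that $X_n\sim D_{\Lambda_n+t_n,s}$ attains the rate $R$ at power $P_1$.
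\end{lemma}
\begin{proof}
Let $n$ be large and write $t=t_n$. Choose a prime $q\in[n,2n]$ and put $k:=\lfloor n(H_1-R)/\log q\rfloor$. Note that $R<I_1\leq H_1$. For a uniformly random $k\times n$ matrix $A$ over $\mathbb F_q$, let
\begin{align*}
\Lambda:=\{\ell v: v\in\Z^n,\ Av\equiv0 \!\!\pmod q\}.
\end{align*}
Define $\mu(x):=q^k\pi^n(x)$ for $x\in\Lambda+t$, and $\mu(x):=0$ for the other $x\in\ell\Z^n$. Then $D_{\Lambda+t,s}$ is the normalization of $\mu$. By \eqref{eq-one-dim}, uniformly for $x\in\Lambda+t$,
\begin{align}\label{eq-mu}
-\log\mu(x)=nR+\frac{|x|^2-nP_1}{2s^2}+O(\log n).
\end{align}
Let $K:=t+q\ell\Z^n$. A point $x\notin K$ lies in $\Lambda+t$ with probability $q^{-k}$, so $\E_A\,\mu(x)=\pi^n(x)$ for such $x$.

(1) \emph{Typical points.} Let $T$ be the set of $x\in\ell\Z^n$ such that
\begin{align*}
\big||x|^2-nP_1\big|\leq n^{2/3},\qquad\max_i|x_i|\leq\ell\log n,\qquad x_j=\ell\ \text{ for some } j\geq2.
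\end{align*}
By Chebyshev's inequality and the Gaussian tail of $\pi$, we have $\pi^n(T)\to1$. On $T$ we have $\pi^n(x)=e^{-nH_1+o(n)}$, so $|T|\leq e^{nH_1+o(n)}$. Also $T\cap K=\emptyset$.

We claim that if $x,x'\in T$ and $x'\neq\pm x$, then $(x-t)/\ell$ and $(x'-t)/\ell$ are linearly independent modulo $q$. Suppose that $(x'-t)/\ell\equiv\lambda(x-t)/\ell$. A coordinate $j\geq2$ with $x_j=\ell$ shows that we may take $|\lambda|\leq\log n$. A coordinate $j\geq2$ with $x_j'=\ell$ gives $\lambda x_j/\ell\equiv1$. As $|\lambda x_j/\ell|\leq\log^2n$, it follows that $\lambda=\pm1$. All entries involved are $O(\sqrt n)$, so the congruence is an equality, and $x'=x$ or $x+x'=2t$. The second case forces $\theta=0$ and $x'=-x$. This proves the claim. For such pairs, the events $x\in\Lambda+t$ and $x'\in\Lambda+t$ are therefore independent.

(2) \emph{Mass and power.} By step (1) we have $\E_A\,\mu(T)=\pi^n(T)\to1$ and
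\begin{align}\label{eq-var}
\operatorname{Var}_A\mu(T)\leq2q^k\max_{x\in T}\pi^n(x)=e^{-nR+o(n)}\to0.
\end{align}
By \eqref{eq-mu} and the first inequality in \eqref{eq-window}, $\mu(t)$ is exponentially small. The other points $x=t+q\ell z$ of $K$ satisfy $|x|\geq n\ell|z|/2$, so their total contribution to the sum below is $O(e^{-cn^2})$ for some $c>0$. Hence
\begin{align}\label{eq-outside}
\E_A\sum_{x\notin T}\Big(1+\frac{|x|^2}{n}\Big)\mu(x)\leq o(1)+\sum_{x\notin T}\Big(1+\frac{|x|^2}{n}\Big)\pi^n(x)=o(1).
\end{align}
The last step uses the Cauchy--Schwarz inequality and $\pi^n(T)\to1$.

(3) \emph{Decoding.} Fix $\gamma\in(R,I_1)$. Let $\varphi$ and $g$ be the densities of $w$ and $\xi+w$, and put
\begin{align*}
\iota(x,y):=\sum_{i=1}^n\log\frac{\varphi(y_i-x_i)}{g(y_i)}.
\end{align*}
Say that $y$ \emph{accepts} $x$ if $\iota(x,y)\geq n\gamma$ and $\langle x,y\rangle>0$. Consider the decoder which returns the accepted point of $T\cap(\Lambda+t)$ whenever there is exactly one. Let $\epsilon(x)$ be its error probability when $x$ is sent.

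If $x\in T$ is sent and an error occurs, then either $x$ is not accepted, or some $x'\neq\pm x$ in $T\cap(\Lambda+t)$ is accepted. For $x\sim\pi^n$ the first event has probability $o(1)$, by the law of large numbers. For $x\sim\pi^n$ the output has density $g^{\otimes n}$, so by Markov's inequality it accepts a fixed $x'$ with probability at most $e^{-n\gamma}$. Using the independence from step (1), we obtain
\begin{align}\label{eq-error}
\E_A\sum_{x\in T}\mu(x)\epsilon(x)\leq o(1)+q^{-k}|T|e^{-n\gamma}\leq o(1)+e^{n(R-\gamma)+o(n)}=o(1).
\end{align}

(4) \emph{Choice of the lattice.} By \eqref{eq-var}--\eqref{eq-error}, we can choose $A$ for each large $n$ so that $\mu(T)\to1$ and the sums averaged in \eqref{eq-outside} and \eqref{eq-error} tend to $0$. The total mass of $\mu$ then tends to $1$. It follows that $\varepsilon(X_n)\to0$ and $\E|X_n|^2=nP_1+o(n)$. Finally, \eqref{eq-mu} gives $H(X_n)=nR+o(n)$.
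\end{proof}

\subsection{Attaining capacity}
\begin{proof}[Proof of Theorem \ref{thm-shift}(2)]
Fix $s$ and let $\ell\to0$. By convergence of Riemann sums, $\pi$ tends weakly to $N(0,s^2)$ and $P_1\to s^2$. Mutual information is lower semicontinuous under weak convergence, so $\liminf I_1\geq C(s^2)$. Thus \eqref{eq-window} holds for all small $\ell$, provided that
\begin{align}\label{eq-window2}
\frac12\Big(1-\frac{\theta}{s^2}\Big)<R<C(s^2).
\end{align}
Given $\eta>0$, we take
\begin{align*}
(s^2,\theta)=\begin{cases}(P+\eta,\ 0)&\text{if } P\geq e-1,\\ \big(P,\ P-P\log(1+P)+\eta\big)&\text{if } P<e-1.\end{cases}
\end{align*}
In both cases the interval in \eqref{eq-window2} is nonempty, and it contains a positive number $R>C(P)-\eta$. For small $\ell$, Lemma \ref{lem-random} gives a sequence with $|t_n|^2\leq n\theta$ which attains this rate at power $P+2\eta$. Letting $\eta$ tend to $0$ sufficiently slowly as $n\to\infty$, we get the required sequence. It is centered when $P\geq e-1$.
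\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
We have $C_0(P)\leq C(P)$ by \eqref{eq-limit1}, and equality holds for $P\geq e-1$ by Theorem \ref{thm-shift}(2). Suppose that it holds for some $P<e-1$. Letting $R\to C(P)$ in \eqref{eq-gap}, we get
\begin{align*}
0\geq\frac{1-\log(1+P)}{1+\log(1+P)}\big(P-\log(1+P)\big).
\end{align*}
The right side is positive, which is a contradiction.
\end{proof}

\subsection{Small power}
\begin{proof}[Proof of Theorem \ref{thm-low}]
Fix $s>1$ and $\beta\in(1/s^2,1)$. Then
\begin{align*}
\kappa:=\beta+\beta(1-\beta)s^2=1+(1-\beta)(\beta s^2-1)>1.
\end{align*}
This time we let $\ell\to\infty$, and we put $m:=\ell^2/2s^2$. With $y=\xi+w$ we have
\begin{align*}
H(\xi\mid y)=\E\log\Big(1+\sum_{x\neq\xi}\frac{\pi(x)\varphi(y-x)}{\pi(\xi)\varphi(y-\xi)}\Big).
\end{align*}
For $0<b<1$ and $z_k\geq0$ we have $\log(1+\sum z_k)\leq b^{-1}\sum z_k^b$. On the event $\xi=j\ell$ we apply this with $b=b_j$, where $b_0=\beta$ and $b_j=1-\beta$ for $j\neq0$. Evaluating the Gaussian integrals and using $\pi(j\ell)\leq e^{-mj^2}$, we obtain
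\begin{align*}
H(\xi\mid y)\leq\sum_{j\neq k}\frac{e^{-mQ(j,k)}}{b_j},
\end{align*}
where
\begin{align*}
Q(j,k):=(1-b_j)j^2+b_jk^2+\beta(1-\beta)s^2(j-k)^2.
\end{align*}
For $j\neq k$ we have $Q(j,k)\geq\kappa$ and $Q(j,k)\geq\min\{\beta,1-\beta\}(j^2+k^2)$. Hence $H(\xi\mid y)=O(e^{-\kappa m})$.

On the other hand, $\log\vartheta\sim2e^{-m}$. By \eqref{eq-one-dim}, for all large $\ell$ we have
\begin{align*}
I_1=\frac{P_1}{2s^2}+\log\vartheta-H(\xi\mid y)>\frac{P_1}{2s^2}.
\end{align*}
Lemma \ref{lem-random} with $\theta=0$ now gives $C_0(P_1)\geq P_1/2s^2$. As a function of $\ell$, the power $P_1$ is positive and continuous and tends to $0$. So $C_0(P)\geq P/2s^2$ for all small $P$. Since $s>1$ is arbitrary and $C_0(P)\leq C(P)\leq P/2$, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec-remark}
Corollary \ref{cor-main} answers Problem \ref{prob} for all $P$, but two finer questions remain.

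First, we do not know the value of $C_0(P)$ for $P<e-1$. Theorem \ref{thm-gap} bounds it from above, and Lemma \ref{lem-random} with $\theta=0$ bounds it from below. We have no reason to expect that \eqref{eq-gap} is sharp.

Second, the bounds \eqref{eq-shift-lower} and \eqref{eq-shift-upper} differ when $P<1$. By \eqref{eq-delta}, the bound \eqref{eq-shift-upper} is optimal among sequences with $\limsup s_n^2\leq P$, which include the usual choice $s_n^2=P$. The proof of Theorem \ref{thm-shift}(1) also shows that for $P<1$ capacity cannot be attained if $s_n^2$ has a limit point greater than $1$. A shorter shift could therefore only come from widths with a limit point in $P<s^2\leq1$, where Lemma \ref{lem-info} adds nothing to \eqref{eq-shannon}.

\end{document}
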